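\documentclass[10pt]{iopart}
\usepackage{iopams}
\def\mtop {M_\mathrm{top}}
\def\pt   {p_\mathrm{T}}
\def\lhat {\hat{\bi{l}}}
\def\khat {\hat{\bi{k}}}
\def\Dobs {\Delta_\mathrm{obs}}

\begin{document}
\title{Top quark mass sum rules in hadron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most precise measurements of the top quark mass depend on a model of top
quark production and on the energy scale of $b$ quark jets. In this article it
is shown that, for a narrow top quark, neither input is needed. At Born level
the joint distribution of the charged lepton and the $b$ jet obeys a wave
equation, whatever the momenta and polarizations of the top quarks are. The
equation yields explicit sum rules which use only events inside the detector
acceptance and which determine the mass together with the $b$ jet energy scale.
They are extended to all orders of the QCD corrections to the decay. Earlier sum
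rules require unpolarized top quarks and full acceptance. In addition, an
observable with a production-independent distribution is given which does not
use the $b$ jet energy at all. The results are analytical. No data are analysed
and no new mass value is quoted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The mass of the top quark is a free parameter of the Standard Model (SM) and a
main input to electroweak precision tests. In 2005 the review by
Wagner~\cite{wagner} summarised Run~I of the Tevatron by
$\mtop=(178.0\pm4.3)\,\mathrm{GeV}/c^2$. Both techniques described there, the
template method and the matrix element method, rest on a model of $t\bar t$
production, and in both the jet energy scale caused the largest systematic
uncertainty. The ATLAS and CMS collaborations have since reached
$\mtop=(172.52\pm0.33)\,\mathrm{GeV}/c^2$~\cite{lhc}. Their measurements are
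still calibrated with simulated events. The largest single uncertainty,
$0.18\,\mathrm{GeV}/c^2$, is now due to the energy scale of $b$ jets.

In this article we remove the production model and the $b$ jet energy scale
from the list of inputs. We use the decay $t\rightarrow b\ell\nu$ and measure
only the charged lepton and the $b$ jet. By a \emph{sum rule} we mean an event
weight whose mean vanishes at the true mass and energy scale, for every momentum
and polarization of the top quark. The main result has three parts:
\begin{enumerate}
\item At Born level there are explicit sum rules that vanish outside any given
open region of the observable phase space. Cuts on the lepton and the $b$ jet
therefore cause no bias.
\item If the region includes part of the upper edge of the $M_{\ell b}$
spectrum, the sum rules fix both $\mtop$ and the energy scale. The only
exceptions are specially tuned top quark spectra.
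\item The sum rules can be corrected order by order in perturbation theory
without leaving the acceptance, under a geometrical condition which can be met
with standard cuts.
\end{enumerate}
To our knowledge no sum rules with these properties have been given before. The
improvement concerns the method. We do not claim an uncertainty below that of
reference~\cite{lhc}.

Chapter~\ref{sec:earlier} reviews earlier work. Chapter~\ref{sec:decay} states
the assumptions and describes the decay kinematics. Parts (i) and (ii) are
derived in chapter~\ref{sec:born} and part (iii) in chapter~\ref{sec:higher}.
Chapter~\ref{sec:Y} presents a complementary observable that needs only the
direction of the $b$ jet.

\section{Earlier production-independent methods}
\label{sec:earlier}
The closest earlier work is the weight function method of Kawabata, Shimizu,
Sumino and Yokoya~\cite{kssy1,kssy2}, from which we take the idea of weights
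with vanishing mean. Their weights depend on the lepton energy alone, and their
construction applies to any rest frame spectrum, including radiative
corrections. It requires top quarks without longitudinal polarization and leptons
from the whole phase space. Leptons lost to cuts are replaced by simulated ones,
which brings the production model back. In the leading order study of
reference~\cite{kssy2} this causes the dominant uncertainty,
$^{+1.5}_{-1.4}$~GeV from the factorization scale, compared to a statistical
uncertainty of 0.4~GeV.

The peak of the $b$ quark energy spectrum is independent of the top quark
momenta at Born level, again in the absence of polarization~\cite{afk}. Its
measurement needs either the jet energy scale or, if decay lengths are used, the
$b$ fragmentation function~\cite{length}. Kinematic edges~\cite{edge} are
insensitive to production and cuts, but the $M_{\ell b}^2$ edge measures only the
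product of the energy scale and $\mtop^2-M_W^2$. Table~\ref{tab:methods} compares
these methods.

\begin{table}[t]
\caption{\label{tab:methods}Conditions under which the methods are independent
of the top quark momentum spectrum.}
\begin{center}
\begin{tabular}{llll}
\br
Method & Polarization & Cuts on $\ell$ and $b$ & $b$ jet energy scale\\ \mr
Weight functions~\cite{kssy2} & not longitudinal & need correction & not used\\
Energy peak~\cite{afk} & not longitudinal & need correction & input\\
$M_{\ell b}$ edge~\cite{edge} & arbitrary & allowed & input\\
Sum rules of this article & arbitrary & allowed & determined\\
\br
\end{tabular}
\end{center}
\end{table}

Cheng and Gu~\cite{chenggu} noticed that the two visible particles of a short
decay chain carry mass information beyond the edge. They fit the ratio of the
transverse energies as a function of the invariant mass, starting from the
kinematic relations that appear below as (\ref{eq:shell}). They report that
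polarization and cuts bias the fit. The $b$ jet energy scale has also been fitted
together with $\mtop$ on the basis of a production model~\cite{fiedler,atlas3d}.
For boosted hadronic decays, energy correlators have been proposed to relate
$\mtop$ directly to $M_W$~\cite{eec}.

\section{Top quark decay in an arbitrary sample}
\label{sec:decay}
\subsection{Assumptions and notation}
We set $c=1$ and abbreviate
\[ m=\mtop,\qquad M=M_W,\qquad \Delta=m^2-M^2,\qquad y=M^2/m^2 . \]
The $W$ boson mass is taken as known. Numerical values refer to $m=172.5$~GeV and
$M=80.37$~GeV, for which $y=0.217$.

We use the narrow width approximation for the top quark, in which production and
decay factorize. A \emph{sample} is an arbitrary probability distribution of the
top quark four-momentum $P$ and of its rest frame polarization vector $\bi{s}$,
with $|\bi{s}|\le1$. This covers pair production, single top production, non-SM
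sources and any mixture of them. It also covers any selection on the rest of the
event, since spin correlations merely change $\bi{s}$. For antitop quarks the
sign of $\bi{s}$ is reversed in what follows.

The lepton and the $b$ jet have light-like four-momenta $\ell$ and $b$, and we
write $\mu=2\,\ell\cdot b=M_{\ell b}^2$. The detector measures $\ell$ and
$\kappa b$, where the constant $\kappa$ is the unknown energy scale. Weights
$W(\ell,b)$ are computed with trial values of $m$ and $\kappa$. Their mean over
the decays of a given top quark is denoted $\langle W\rangle_{P,\bi{s}}$.

A \emph{window} is an open set of pairs $(\ell,b)$ with $\mu>0$ that pass the
cuts. A known efficiency inside the window can be divided out. No cut on the
neutrino is allowed.

\subsection{The decay as seen from the lepton}
At Born level, with a narrow $W$ boson and a massless $b$ quark, the mass shell
conditions read
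\begin{equation}
2P\cdot b=\Delta,\qquad 2P\cdot\ell=M^2+\mu .
\label{eq:shell}
\end{equation}
The squared matrix element is proportional to
$(1+\bi{s}\cdot\lhat)\,(P\cdot\ell)\,(b\cdot\nu)$, where $\lhat$ is the lepton
direction in the top quark rest frame~\cite{jk}, and $2\,b\cdot\nu=\Delta-\mu$.
Phase space is flat in $\mu$ and in the orientation of the decay. Therefore
\begin{equation}
\frac{\rmd\Gamma}{\Gamma}=(1+\bi{s}\cdot\lhat)\,\frac{\rmd\Omega^*}{4\pi}\;
\frac{6\,(\Delta-\mu)(M^2+\mu)}{\Delta^2\,(m^2+2M^2)}\,\rmd\mu\;
\frac{\rmd\chi}{2\pi},
\label{eq:born}
\end{equation}
where $0<\mu<\Delta$, $\rmd\Omega^*$ is the solid angle element of $\lhat$, and
$\chi$ is the azimuth of the $b$ quark around $\lhat$.

Let $E$ and $\bi{n}$ be the energy and direction of the lepton in the laboratory.
For a four-vector $a$ we define $a^+=2(a^0-\bi{n}\cdot\bi{a})$ and denote the
component perpendicular to $\bi{n}$ by $\bi{a}_\perp$. We describe a pair
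$(\ell,b)$ by $\bi{n}$ and
\begin{equation}
\omega=\frac{M^2+\mu}{E},\qquad \tau=\frac{\Delta}{\mu}-1,\qquad
\bi{z}=\frac{\bi{b}_\perp}{b^+}.
\label{eq:coords}
\end{equation}
These are smooth coordinates on the set of pairs with $\mu>0$. The
two-dimensional vector $\bi{z}$ depends only on directions. Its length is
$\frac12\cot(\theta_{\ell b}/2)$, with $\theta_{\ell b}$ the opening angle in the
laboratory. According to (\ref{eq:born}) the density of $\tau$ is
\begin{equation}
\rho(\tau)=\frac{6\,\tau\,(1+y\tau)}{(1+2y)(1+\tau)^4},\qquad \tau>0 .
\label{eq:rho}
\end{equation}

Since $2P\cdot\ell=EP^+$, the second relation in (\ref{eq:shell}) gives
$P^+=\omega$. Similarly $b^+=\mu/E$. With $\bi{Z}=\bi{P}_\perp/P^+$ the first
relation becomes
\[ \Delta=P^+b^+\,|\bi{z}-\bi{Z}|^2+m^2\,\frac{b^+}{P^+}
 =\frac{\mu}{M^2+\mu}\left(\omega^2|\bi{z}-\bi{Z}|^2+m^2\right), \]
which is equivalent to $\omega^2|\bi{z}-\bi{Z}|^2=M^2\tau$. Thus $\bi{z}$ lies on
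a circle,
\begin{equation}
\bi{z}=\bi{Z}+\frac{M\sqrt{\tau}}{\omega}\;\bi{e}_\chi,\qquad
\bi{e}_\chi=(\cos\chi,\,\sin\chi).
\label{eq:circle}
\end{equation}
To see that the angle is the azimuth $\chi$ of (\ref{eq:born}), apply the Lorentz
transformation $\bi{a}_\perp\rightarrow\bi{a}_\perp-a^+\bi{Z}$ at fixed $a^+$. It
leaves $\ell$ unchanged, shifts $\bi{z}$ by $-\bi{Z}$ and sets $\bi{P}_\perp$ to
zero. The rest frame is then reached by a boost along $\bi{n}$, which preserves
azimuths.

The quantities $(\bi{n},\omega,\bi{Z})$ are functions of $P$ and $\lhat$ only. We
call their distribution the \emph{source}. It contains all dependence on
production and polarization. By (\ref{eq:born}), $\tau$ and $\chi$ are
statistically independent of the source and of each other.

A simple consequence shows where the information on $\kappa$ comes from. For full
acceptance the ratio $\pt/(M^2+\mu)$, with $\pt$ the transverse momentum of the
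lepton, is independent of $\mu$. The mean $\pt$ is thus a linear function of the
measured value $\kappa\mu$, and it extrapolates to zero at $-\kappa M^2$. The edge
at $\kappa\Delta$ then gives $m$. Cuts destroy this straight line. In the next
chapter we derive a local relation which survives them.

\section{Sum rules at Born level}
\label{sec:born}
\subsection{The wave equation}
We define the operator
\begin{equation}
\Box=\frac{\partial}{\partial\tau}\,\tau\,\frac{\partial}{\partial\tau}
-\frac{M^2}{4\omega^2}\,\nabla^2 ,
\end{equation}
where $\nabla^2$ is the Laplacian in $\bi{z}$ and all derivatives are taken in the
coordinates (\ref{eq:coords}). Let $\varphi(\bi{n},\omega,\tau,\bi{z})$ be smooth
for $\tau>0$. For a fixed source point we form the circular mean
\[ \Phi(\tau,\tau')=\int_0^{2\pi}\frac{\rmd\chi}{2\pi}\;
\varphi\Bigl(\bi{n},\omega,\tau,\;\bi{Z}+\frac{M\sqrt{\tau'}}{\omega}\,
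\bi{e}_\chi\Bigr). \]
Writing the Laplacian in polar coordinates shows that its mean over a circle of
radius $r$ is obtained by applying $\partial_r^2+r^{-1}\partial_r$ to the mean of
the function. This is the classical equation of Darboux~\cite{john}. With
$r=M\sqrt{\tau'}/\omega$, the mean of $(M^2/4\omega^2)\nabla^2\varphi$ is
therefore $\partial_{\tau'}\tau'\partial_{\tau'}\Phi$.

Let the indices 1 and 2 denote derivatives with respect to $\tau$ and $\tau'$.
The mean of $\Box\varphi$ over the circle (\ref{eq:circle}) is then
\[ \Phi_1-\Phi_2+\tau\,(\Phi_{11}-\Phi_{22})
=\frac{\rmd}{\rmd\tau}\Bigl[\tau\,(\Phi_1-\Phi_2)\Bigr], \]
with all terms evaluated at $\tau'=\tau$. We divide by $\rho$ and average over
$\tau$ with the density $\rho$. This leaves only boundary terms:
\begin{equation}
\left\langle\frac{\Box\varphi}{\rho}\right\rangle_{\bi{n},\omega,\bi{Z}}
=\Bigl[\tau\,(\Phi_1-\Phi_2)\Bigr]_{\tau=0}^{\tau=\infty}.
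\label{eq:boundary}
\end{equation}
For compact support in $\tau>0$ they vanish at every source point.

\paragraph{Result (i).}
\emph{Let $\varphi$ be any smooth function with compact support in the part
$\tau>0$ of a window. Then the bounded weight}
\begin{equation}
W_0=\frac{(1+\tau)^4}{\tau\,(1+y\tau)}
\left(\frac{\partial}{\partial\tau}\,\tau\,\frac{\partial\varphi}{\partial\tau}
-\frac{M^2}{4\omega^2}\,\nabla^2\varphi\right)
\label{eq:W0}
\end{equation}
\emph{vanishes outside the window, and at Born level
$\langle W_0\rangle_{P,\bi{s}}=0$ for all $P$ and $\bi{s}$.}

\subsection{Isolation and jet assignment}
Since the sum rule holds for each $P$ and $\bi{s}$, the window and $\varphi$ may
depend on the rest of the event. They can, for example, be chosen to avoid the
other jets.

This freedom also solves the assignment problem for the two $b$ jets of a
$t\bar t$ event. We try each jet as the partner of the lepton, call the other one
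$b'$, and restrict the window by $2\,\ell\cdot b'>m^2$. The wrong choice always
receives weight zero, because its $b'$ is the true partner, for which
$2\,\ell\cdot b'\le m^2$. For the correct choice $b'$ belongs to the rest of the
event, so that the restriction is just another cut.

\subsection{Determination of the mass and the energy scale}
\label{sec:ident}
It remains to be shown that the sum rules fail for wrong parameter values. Let
$\mathcal{N}$ be the event density in the variables $(\bi{n},E,\tau,\bi{z})$. In
the variables $(\bi{n},\omega,\tau,\bi{z})$ the density is $\rho\,U$, where $U$ is
the mean of the source over a circle of radius $M\sqrt\tau/\omega$. Hence
$\mathcal{N}=\rho\,U\omega/E$. Inserting (\ref{eq:rho}) and
$\omega E=m^2(1+y\tau)/(1+\tau)$ gives
\begin{equation}
V\equiv\frac{(1+\tau)^3}{\tau}\,\mathcal{N}=\mathrm{const}\cdot\omega^2\,U .
\end{equation}
After integration by parts, the sum rules of a window are equivalent to the wave
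equation $\Box V=0$ in its part $\tau>0$.

The source need not be smooth. The circular mean of a test function is a smooth
function of $r^2$, so $V$ is smooth in $\tau\ge0$ as a distribution in the
remaining variables. All derivatives below are meant in this sense.

We use $\Dobs=\kappa\Delta$ and $y$ as the two parameters. The construction of
$V(\bi{n},E,\tau,\bi{z})$ from the data involves only $\Dobs$. We write
$V=V_0+\tau V_1+\tau^2V_2+\dots$ at fixed $E$, and assume that the window contains
a part of the edge $\tau=0$ on which
\begin{equation}
\frac{\partial^2V_0}{\partial(E^2)^2}\not\equiv0 .
\label{eq:generic}
\end{equation}
Since $V_0$ is proportional to $\omega^2$ times the source, this excludes only
sources of one special form in $\omega$.

\paragraph{The edge.}
For any parameters and any source, a populated point with $\tau>0$ has populated
neighbours with larger $\mu$, as one sees by lowering $\tau$ in (\ref{eq:circle}).
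If the measured $\kappa\mu$ attains a maximum inside an open window, this maximum
must therefore be $\Dobs$. By (\ref{eq:generic}) it is attained, and $\Dobs$ is
fixed.

\paragraph{The mass.}
We introduce the operators
\[ D=E^2\frac{\partial}{\partial E^2},\qquad H=\frac{E^2}{4M^2}\,\nabla^2,\qquad
DH=HD+H. \]
A line of constant $\omega$ meets the edge at the energy
$E_0=E\,(1+\tau)/(1+y\tau)$, and $M^2/\omega^2=y^2E_0^2/M^2$. We solve $\Box V=0$
in powers of $\tau$ at fixed $\omega$ and then return to fixed $E$:
\[ V=\rme^{\beta D}\left(1+\tau y^2H+\frac{\tau^2y^4}{4}H^2+\dots\right)V_0 , \]
where $\beta=\ln(E_0^2/E^2)=2(1-y)\tau-(1-y^2)\tau^2+\dots$. The first two orders
are
\begin{eqnarray}
V_1=\left[\,2(1-y)D+y^2H\,\right]V_0, \label{eq:V1}\\
V_2=\Bigl[-(1-y^2)D+2(1-y)^2D^2+2(1-y)y^2DH+\frac{y^4}{4}H^2\Bigr]V_0 .
\label{eq:V2}
\end{eqnarray}
Suppose that the sum rules also hold for some $y'\ne y$. We subtract the two
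versions of each equation, divide by $y-y'$, and set $S_1=y+y'$ and
$S_2=y^2+y'^2$. From (\ref{eq:V1}) we obtain
\begin{equation}
DV_0=\frac{S_1}{2}\,HV_0 ,
\label{eq:heat}
\end{equation}
and from (\ref{eq:V2})
\[ \Bigl[S_1D+2(S_1-2)D^2+2(S_1-S_2-yy')DH+\frac{S_1S_2}{4}H^2\Bigr]V_0=0 . \]
Equation (\ref{eq:heat}) implies $D^2V_0=\frac12S_1DHV_0$ and
$DHV_0=HV_0+\frac12S_1H^2V_0$. The last equation thus reduces to
\begin{equation}
2(y-y')^2\,HV_0+S_1S_2\,H^2V_0=0 .
\label{eq:second}
\end{equation}
By (\ref{eq:heat}) the operator $D-\frac12S_1H$ multiplies $H^jV_0$ by $j$. We
apply it to (\ref{eq:second}), subtract (\ref{eq:second}) and find $H^2V_0=0$,
that is $\nabla^4V_0=0$. But (\ref{eq:heat}) reads
$\partial V_0/\partial E^2=(S_1/8M^2)\nabla^2V_0$. Applying it twice gives
$\partial^2V_0/\partial(E^2)^2=0$, in contradiction to (\ref{eq:generic}). Hence
$y$ is unique.

\paragraph{Sensitivity at first order.}
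Suppose that a small change of the trial parameters leaves all sum rules intact at
first order. A relative change $\epsilon$ of $\Dobs$ shifts $\tau$ by
$\epsilon(1+\tau)$. It changes $\mathcal{N}$ by
$-\epsilon\,\partial_\tau[(1+\tau)\mathcal{N}]$, and thus $V$ by
$-\epsilon V_0/\tau$ plus regular terms. The change of $\Box V$ then contains
$-\epsilon V_0/\tau^2$. A change of $y$ produces only regular terms and cannot
cancel it, so $\epsilon=0$.

A change of $y$ alone requires the $y$ derivatives of the right hand sides of
(\ref{eq:V1}) and (\ref{eq:V2}) to vanish. These conditions are (\ref{eq:heat}) and
(\ref{eq:second}) at $y'=y$. They again give $H^2V_0=0$, which contradicts
(\ref{eq:generic}). The gradients of the means $\langle W_0\rangle$ therefore span
the parameter plane.

\paragraph{Result (ii).}
\emph{At Born level and under condition (\ref{eq:generic}), the distribution inside
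the window determines $\mtop$ and $\kappa$ uniquely. There are two weights of the
form (\ref{eq:W0}) whose means have a non-singular Jacobian with respect to
$(\mtop,\kappa)$.}

\medskip\noindent
Since the weights are smooth and bounded, setting their two sample averages to zero
gives a locally unique, consistent estimate. Its uncertainty falls like $1/\sqrt N$
with the number of events $N$.

\section{Higher order corrections}
\label{sec:higher}
\subsection{The perturbation series}
Beyond Born level the $b$ jet momentum $J$ has to be defined from the decay
products in a Lorentz covariant and infrared safe way, for instance by clustering
in invariant mass. We then use the light-like vector
$b=J-\ell\,J^2/(2J\cdot\ell)$, which has the same $\mu$ and $\bi{z}$ as $J$. The
mean of a smooth weight with compact support has an expansion
\begin{equation}
\langle W\rangle_{P,\bi{s}}=\sum_{j\ge0}\lambda^j\,R_j[W](P,\bi{s}),
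\label{eq:series}
\end{equation}
where $R_0$ is the Born term. We need only two properties of the coefficients:
\begin{itemize}
\item[(a)] $R_j$ is Lorentz covariant and at most linear in $\bi{s}$. In the top
quark rest frame it is a distribution in $(\ell,b)$.
\item[(b)] This distribution vanishes unless the remaining momentum $P-\ell-b$ lies
in the closed forward light cone.
\end{itemize}
The parameter $\lambda$ stands for $\alpha_s$, or for any other quantity with an
expansion of this kind. Examples are $\Gamma_W/M_W$ and the width of a known
relative energy resolution.

Property (a) makes $R_j[W]$ a smooth function of $P$, because a fixed distribution
is applied to the boosted weight. Property (b) gives
$2P\cdot(\ell+b)\le m^2+\mu$. We measure the \emph{distance} between two time-like
momenta by the rapidity of the boost that connects their rest frames. The last
inequality then reads
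\begin{equation}
\mathrm{dist}(P,\;\ell+b)\le\ln(m/\sqrt\mu).
\label{eq:reach}
\end{equation}
The top quark momenta that satisfy (\ref{eq:reach}) for some pair in the support of
$W$ form a compact set $\mathcal{S}(W)$. It contains the support of every $R_j[W]$.

\subsection{Inversion of the Born term}
\label{sec:inverse}
The term $R_1[W_0]$ spoils the sum rule by a calculable function of $P$ and
$\bi{s}$. To cancel it we need weights with a prescribed Born mean.

At $\tau=0$ the circle (\ref{eq:circle}) shrinks to a point and
$P=\ell+(m^2/\Delta)\,b$. We call such a pair an \emph{edge pair} of $P$. There is
one for each lepton direction. A momentum $P$ is \emph{visible} if at least one of
its edge pairs lies in the window. The visible momenta form an open set
$\mathcal{V}$.

Let $h=h_0(P)+\bi{s}\cdot\bi{h}(P)$ be smooth with compact support in
$\mathcal{V}$. We construct a weight $W_h$ with $R_0[W_h]=h$ in two steps.

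\paragraph{Spin dependence.}
We choose a smooth function $c(P,\bi{n})\ge0$ with compact support among those
$(P,\bi{n})$ whose edge pair lies in the window. By compactness we can arrange
that, for each $P$ in the support of $h$, it is positive for some $\bi{n}$. The
four functions $f_\alpha=(1,\lhat)$ are linearly independent on any open set of
directions. The matrix
$G_{\alpha\beta}(P)=\int c\,f_\alpha f_\beta\,\rmd\Omega^*/4\pi$ is therefore
invertible near the support of $h$. The smooth function
$g=c\sum f_\alpha(G^{-1})_{\alpha\beta}h_\beta$ then satisfies
\begin{equation}
\int\frac{\rmd\Omega^*}{4\pi}\,(1+\bi{s}\cdot\lhat)\;g=h(P,\bi{s}).
\label{eq:spin}
\end{equation}
We regard $g$ as a function of the source point $(\bi{n},\omega,\bi{Z})$, which is
equivalent to $(P,\bi{n})$.

\paragraph{Circular means.}
For fixed $\bi{n}$ and $\omega$ let $\Psi(r,\bi{z})$ solve the ordinary wave equation
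$\partial_r^2\Psi=\nabla^2\Psi$, with $\Psi=g$ and $\partial_r\Psi=0$ at $r=0$. We
define
\begin{equation}
\varphi_g=-\frac2\pi\int_0^{\pi/2}\rmd\theta\;\ln(\tau\sin^4\theta)\;
\Psi\Bigl(\frac{M\sqrt\tau}{\omega}\cos\theta,\;\bi{z}\Bigr).
\end{equation}
The Fourier transform of $\Psi$ in $\bi{z}$ is $\tilde g\cos qr$, where $q$ is the
modulus of the wave vector. We use the integral representations of the Bessel
functions~\cite{as},
\begin{eqnarray*}
J_0(u)=\frac2\pi\int_0^{\pi/2}\rmd\theta\,\cos(u\cos\theta),\\
Y_0(u)=\frac4{\pi^2}\int_0^{\pi/2}\rmd\theta\,\cos(u\cos\theta)
\left[\gamma_E+\ln(2u\sin^2\theta)\right].
\end{eqnarray*}
With $u=qM\sqrt\tau/\omega$ they give
\[ \tilde\varphi_g=-\tilde g\,\Bigl\{\pi Y_0(u)
-2\left[\gamma_E+\ln(2qM/\omega)\right]J_0(u)\Bigr\}. \]
Bessel's equation therefore implies $\Box\varphi_g=0$.

We need two further properties of $\varphi_g$. Waves propagate with unit speed, so
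$\varphi_g$ vanishes if $\bi{z}$ is further than $M\sqrt\tau/\omega$ from the support
of $g$. Moreover, $\Psi$ is smooth and even in $r$. Hence $\varphi_g=-A\ln\tau+B$,
where $A$ and $B$ are smooth up to $\tau=0$ and $A=g$ at $\tau=0$.

Let $\zeta(\tau)$ be smooth, equal to 1 near $\tau=0$ and equal to 0 for
$\tau>\tau_0$. The weight
\begin{equation}
W_h=\Box(\zeta\varphi_g)/\rho
\label{eq:Wh}
\end{equation}
vanishes near $\tau=0$, is smooth and has compact support. For small $\tau_0$ this
support is arbitrarily close to the edge pairs in the support of $g$, and so lies
inside the window. In (\ref{eq:boundary}) only the lower limit contributes. There
$\tau\Phi_1\rightarrow-g$ and $\tau\Phi_2=\mathcal{O}(\tau\ln\tau)\rightarrow0$. The
mean of $W_h$ at a fixed source point is thus $g$, and (\ref{eq:spin}) gives
$R_0[W_h]=h$.

\subsection{Corrected sum rules}
We insert $W=\sum\lambda^jW_j$ into (\ref{eq:series}). The term of order $\lambda^j$,
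$j\ge1$, vanishes if
\begin{equation}
R_0[W_j]=h_j\equiv-\sum_{i=1}^{j}R_i[W_{j-i}] .
\label{eq:recursion}
\end{equation}
The function $h_j$ is smooth, at most linear in $\bi{s}$, and involves only weights
of lower order. Equation (\ref{eq:Wh}) thus provides $W_j$, as long as the support of
$h_j$ lies in $\mathcal{V}$.

The support of $h_1$ lies in $\mathcal{S}(W_0)$. By (\ref{eq:reach}), two top quarks
which can produce the same edge pair have a distance of at most
$2\ln(m/\sqrt\Delta)=-\ln(1-y)=0.245$. We fix any larger number $\delta$ and take
$\tau_0$ small enough at each step. By induction the support of $h_j$ then lies
within the distance $(j-1)\,\delta$ of $\mathcal{S}(W_0)$.

For pure QCD corrections with a narrow $W$ boson the growth can be made arbitrarily
small. The jet is part of the hadronic system, which has momentum $P-\ell-\nu$, so that
\[ \mu\le2\,\ell\cdot(P-\ell-\nu)=\Delta-(P-\ell)^2 . \]
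At $\mu=\Delta$ this inequality and (b) force $P-\ell$ to be light-like and parallel
to $b$. An edge pair therefore determines $P$ uniquely, even in the presence of
radiation. Both conditions define closed sets, and $P$ is bounded by
(\ref{eq:reach}). It follows that the growth at step $j$ is below any given
$\delta_j>0$ if $\tau_0$ is small enough. We choose $\sum\delta_j$ smaller than the
distance between $\mathcal{S}(W_0)$ and the complement of $\mathcal{V}$.

\paragraph{Result (iii).}
\emph{Let $W_0$ be a weight (\ref{eq:W0}) with $\mathcal{S}(W_0)\subset\mathcal{V}$.
Then there are smooth weights $W_j$ with compact support in the window such that,
for a narrow $W$ boson,}
\begin{equation}
\bigl\langle W_0+\alpha_sW_1+\alpha_s^2W_2+\dots\bigr\rangle_{P,\bi{s}}=0
\end{equation}
\emph{to all orders in $\alpha_s$ and for all $P$ and $\bi{s}$. For a general
expansion (\ref{eq:series}) the same holds up to and including order $\lambda^j$,
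provided that all momenta within the distance $(j-1)\,\delta$ of $\mathcal{S}(W_0)$
are visible.}

\medskip\noindent
The $W_j$ are computed from the decay alone. If the Born Jacobian of two such weights
is non-singular, the two corrected equations fix $\mtop$ and $\kappa$ order by order.

As an example we take the cuts $\pt>25$~GeV and $|\eta|<2.5$ for both objects,
together with $\Delta R_{\ell b}>0.4$. Consider a top quark at a distance below 2.2
from the laboratory frame. Choose the edge pair whose decay axis is perpendicular to
the beam and to the flight direction. Both objects then have
$\pt\ge\Delta/2m>67$~GeV and $|\eta|<2.2$. Their azimuths differ by at least
$2\arctan(1/\sinh2.2)=0.44$. All these top quarks are therefore visible.

Now let $W_0$ be supported on pairs with $M_{\ell b}>105$~GeV whose total momentum is
within a distance of 1.2 from the laboratory frame. By (\ref{eq:reach}),
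$\mathcal{S}(W_0)$ lies within a distance of 1.7. Such a sum rule extends to all
orders in $\alpha_s$, and to third order in a general expansion.

\section{A mass observable without the $b$ jet energy}
\label{sec:Y}
The sum rules assume that the jet response is known up to the factor $\kappa$. For
full acceptance this assumption can be dropped. Let $k$ be a light-like vector along
the beam and define
\begin{equation}
Y=\frac{2\,(k\cdot\ell)\,(\ell\cdot b)}{k\cdot b}
=\pt^2\left(1+\rme^{-2\Delta\eta}-2\,\rme^{-\Delta\eta}\cos\Delta\phi\right).
\end{equation}
Here $\pt$ refers to the lepton, $\Delta\eta=\eta_\ell-\eta_b$ and
$\Delta\phi=\phi_\ell-\phi_b$. The expression has the form of a squared transverse
momentum relative to a dipole, as used in parton showers~\cite{dipole}. It equals
$\mu$ times a ratio of light-cone momenta, which takes the place of the transverse
energy ratio of reference~\cite{chenggu}.

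The variable $Y$ is Lorentz invariant and does not change if $b$ or $k$ is rescaled.
In the top quark rest frame its distribution can thus depend only on $\bi{s}$ and on
the direction $\khat$ of $k$. It is rotation invariant and at most linear in $\bi{s}$.
For any sample, and to all orders in the decay, we conclude that
\begin{equation}
\frac1N\frac{\rmd N}{\rmd Y}=F_0(Y)+p\,F_1(Y),\qquad
p=\langle\bi{s}\cdot\khat\rangle ,
\end{equation}
where $F_0$ and $F_1$ depend on the decay alone. Production enters through the single
number $p$. It changes sign under reflection in a plane containing the beam, and so
vanishes for QCD production with unpolarized beams.

At Born level we set $x=\mu/\Delta$ and $\varepsilon=\Delta/M^2$. With
$\hat{\bi{b}}$ the $b$ quark direction in the rest frame, (\ref{eq:shell}) gives
\[ \ln\frac{Y}{M^2}=\ln x+\ln(1+\varepsilon x)
+\ln\frac{1-\khat\cdot\lhat}{1-\khat\cdot\hat{\bi{b}}}\;. \]
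Since $\frac12\int_{-1}^1v\ln(1-v)\,\rmd v=-\frac12$, the last term has the mean
$-\frac12\,p\,(1-\lhat\cdot\hat{\bi{b}})$ at fixed $\mu$, where
$1-\lhat\cdot\hat{\bi{b}}=2m^2x/(M^2+\mu)$. The density of $x$ is
$6(1-x)(1+\varepsilon x)/(3+\varepsilon)$, and elementary integration yields
\begin{equation}
\fl\left\langle\ln\frac{Y}{M^2}\right\rangle
=-\frac{\ln y}{(1-y)^2(1+2y)}-\frac{5+11y-13y^2}{3(1-y)(1+2y)}-\frac{p}{1+2y}\;.
\label{eq:lnY}
\end{equation}
For $p=0$ this mean increases strictly with $m$. Indeed, $x(1+\varepsilon x)$
increases with $x$ and with $\varepsilon$, and a larger $\varepsilon$ shifts the
distribution of $x$ upwards. The slope with respect to $\ln m$ is 1.99.

For an unpolarized sample the statistical uncertainty can be bounded directly. The
standard deviations of $\ln x$ and $\ln(1+\varepsilon x)$ are below 0.94 and 0.38.
The angular term has mean zero at fixed $x$ and is the difference of two variables
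of unit variance. The variance of $\ln Y$ is thus below $(0.94+0.38)^2+2^2<2.4^2$.
For large $N$, equation (\ref{eq:lnY}) therefore measures the mass with
\begin{equation}
\delta\mtop<210\,\mathrm{GeV}/\sqrt N
\end{equation}
for any top quark momentum spectrum. This is 0.21~GeV for $10^6$ correctly paired
decays without cuts.

\section{Summary and outlook}
At fixed lepton direction the $b$ quark from a top quark decay lies on a circle. The
centre of the circle depends on the production, while its radius follows from
measured quantities and the masses. The observed distribution therefore obeys a wave
equation. The resulting sum rules (\ref{eq:W0}) hold for every production mechanism
and polarization, tolerate cuts on the lepton and the $b$ jet, and determine $\mtop$
together with the $b$ jet energy scale. The recursion (\ref{eq:recursion}) extends
them to higher orders. In contrast to the weight function method~\cite{kssy2}, no
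event outside the acceptance has to be simulated.

Several steps remain before this becomes a measurement. The corrected weights form a
formal series. We have shown that its coefficients exist, but have neither evaluated
them nor bounded their size. Narrow windows lead to rapidly varying weights, for
which the corrections and the statistical uncertainty may be large. The precision
that can be reached with realistic cuts and resolutions has not been determined.

The derivations also leave out the finite top quark width, colour exchange with the
rest of the event, foreign particles in the $b$ jet, jet algorithms tied to the
laboratory frame, and backgrounds. Purely leptonic methods are less exposed to the
hadronic effects in this list. Whether the sum rules can reduce the present
uncertainty of $0.33\,\mathrm{GeV}/c^2$ has to be decided by a study with simulated
and real events.

\end{document}
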